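\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\e}{\mathfrak e}\newcommand{\s}{\mathfrak s}
\newcommand{\f}{\mathfrak f}\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}\newcommand{\tf}{\mathfrak t}
\newcommand{\uf}{\mathfrak u}\newcommand{\af}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\YB}[1]{[\![#1]\!]}
\newtheorem{theo}{Theorem}\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{\bf Classification of the non-triangular Lie bialgebra structures on the Poincar\'e algebras}
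\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $V$ be a real vector space of dimension $n\geq4$, with a scalar product of signature $(-,+,\dots,+)$. For vectors $x,y$ of a quadratic space, set $M_{xy}z=\ps yz x-\ps xz y$. The {\bf Poincar\'e algebra} is $\e=\h\ltimes V$, where $\h=\so(V)$. The translation by $x$ is denoted by $P_x$.

We write $X\wedge Y=X\otimes Y-Y\otimes X$, and $r\xi=(\xi\otimes1)r$ for $r\in\Lambda^2\e$, $\xi\in\e^*$. Two elements of $\Lambda^3\e$ are defined by
$$\YB r(\xi,\eta,\zeta)=\zeta([r\xi,r\eta])+\text{cycl.},\qquad
\Omega(\xi,\eta,\zeta)=\zeta(M_{xy})+\text{cycl.},$$
where $x,y,z\in V$ represent the restrictions of $\xi,\eta,\zeta$ to the translations. S.~Zakrzewski [Z] proved that the Lie bialgebra structures on $\e$ are the coboundaries of the solutions of
\begin{equation}\label{YB}
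\YB r=-\eps\,\Omega,\qquad \eps\in\R .
\end{equation}
A solution is {\bf non-triangular} if $\eps\neq0$. After a dilation of $V$ one then has $\eps=\pm1$, which we assume from now on. Two solutions are {\bf equivalent} if they are conjugate under $O(V)\ltimes V$. We write $r=a+b+c$ with $a\in\Lambda^2V$, $b\in V\wedge\h$, $c\in\Lambda^2\h$. The basic example is the $\kappa$-Poincar\'e structure ([LRNT], [MR], [Z]):
$$b_u=\sum_iP_{z^i}\wedge M_{uz_i},\qquad \ps uu=\eps,$$
where $(z_i)$, $(z^i)$ are dual bases of $V$.

For $n=4$, Zakrzewski listed the triangular solutions and the solutions with $c\ne0$. In the remaining case, which is the one containing $b_u$, he gave examples but no classification. Dimension three was treated by P.~Stachura [Sta]. To our knowledge the gap in dimension four has not been closed, and there is no classification in any higher dimension. We determine here all non-triangular solutions, for every $n\geq4$.

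The method resembles in outline the one P.~Delorme [D] used for Manin triples in complex reductive Lie algebras. Extending work of E.~Karolinsky, he places each Lagrangian subalgebra under a parabolic subalgebra. He shows by a fixed vector argument that one of the two parabolics is proper, and then passes to a predecessor on a Levi factor. The double of $\e$ is not reductive, so his theorems do not apply to it, but Theorems 1 and 2 below are analogues of these steps, and we borrow his term ``predecessor''.

Set $\hat V=V\oplus\R e$, with $e\perp V$ and $\ps ee=-\eps$. A solution of (\ref{YB}) amounts to a subalgebra $\s$ of $\so(\hat V)$ and a 2-cocycle on $\s$, subject to a transversality condition (Proposition 1).

\medskip\noindent{\bf Theorem 1.} {\em The algebra $\s$ stabilizes a null line or a totally null plane of $\hat V$.}

\medskip
When $\s$ stabilizes a null line, it contains elements which are the sum of a dilation and a Lorentz transformation. The boost parameters of these elements are called the {\bf rapidities} of $\s$ (Definition 2).

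\medskip\noindent{\bf Theorem 2.} {\em If $\s$ has a rapidity different from $\frac12$, $1$, $2$, then $r$ is equivalent to
\begin{equation}\tag{I}
b_u+P_u\wedge A+c,
\end{equation}
where $\ps uu=\eps$, $c\in\Lambda^2\so(u^\perp)$ satisfies $\YB c=0$, and $A\in\so(u^\perp)$ satisfies $A\cdot c=0$. Every such element is a solution.}

\medskip
The triangular $r$-matrix $P_u\wedge A+c$ of $\R P_u\oplus\so(u^\perp)$ is the {\bf predecessor} of $r$. The possible $c$ are described in Proposition 2.

The three excluded rapidities give three further series. For $\eps=1$, a {\bf frame} is a triple $u,p,q\in V$ with $\ps uu=\ps pq=1$, the other scalar products being zero. We then put $K=M_{pq}$. We denote by $E$ the Euclidean space orthogonal to $u,p,q$, and by $(x_i)$ an orthonormal basis of $E$.

\medskip\noindent{\bf Theorem 3.} {\em Up to equivalence, the solutions of (\ref{YB}) are the elements (I) and, if $\eps=1$, the following ones:
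\begin{gather}
b_u+P_u\wedge(\tfrac12K+A)+P_p\wedge M_{pv}+c,\tag{II}\\
b_u+P_u\wedge(2K+A)+P_p\wedge P_v+c,\tag{III}\\
\begin{aligned}
b_u&+P_u\wedge(K+A)+P_p\wedge(\mu K+\nu M_{pu}+C)\\
&+\textstyle\sum_iP_{x_i}\wedge M_{p,\psi x_i}+\alpha P_u\wedge P_p+c.
\end{aligned}\tag{IV}
\end{gather}
Here $A\in\tf$ and $c\in\Lambda^2\tf$, for an abelian subalgebra $\tf$ of $\so(E)$. In (II) and (III), $v\in E$ is killed by $\tf$. In (IV), $\alpha,\mu,\nu$ are real, $C\in\so(E)$ and $\psi\in\operatorname{End}E$ commute with $\tf$, and}
\begin{equation}\label{Ric}
[C,\psi]=\psi^2-\mu\psi-\nu .
\end{equation}

These families overlap. In dimension four we remove all repetitions. Let then $v$ be a unit vector of $E$, and $J=M_{yz}$ with $y,z\in u^\perp$ orthonormal and space-like.

\medskip\noindent{\bf Theorem 4.} {\em For $n=4$, every non-triangular solution is equivalent to exactly one element of the following table.}
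$$\begin{array}{c|r|l|l}
&\eps&\qquad r&\\ \hline
1&-1&b_u+\lambda P_u\wedge J&\lambda\geq0\\
2&1&b_u+\lambda P_u\wedge J&\lambda\geq0\\
3&1&b_u+P_u\wedge M_{pv}&\\
4&1&b_u+\lambda P_u\wedge K&\lambda>0\\
5&1&b_u+P_u\wedge K+P_u\wedge P_p&\\
6&1&b_u+2P_u\wedge K+P_p\wedge P_v&\\
7&1&b_u+\frac12P_u\wedge K+P_p\wedge M_{pv}&\\
8&1&b_u+(P_u+P_p)\wedge K+\alpha P_u\wedge P_p&\alpha\in\R\\
9&1&b_u+(K+\alpha P_u)\wedge M_{pv}&\alpha\in\R
\end{array}$$

Together with the triangular list of [Z], this completes the classification of the Lie bialgebra structures on the Poincar\'e algebra of Minkowski space. We claim no novelty for the individual rows: row 9 falls under the list of [Z], and twists of $b_u$ occur among the examples of [Z] and in [BP]. What is new is the completeness of the table, and Theorem 3. Triangular solutions on $\e$ are not studied here.

As a by-product we obtain all Lie groups of dimension $n\ge4$ with a left-invariant Lorentz metric of nonzero constant curvature (Corollary 2). Such groups were studied by K.~Nomizu [N] and F.~Barnet [Ba]. For $n=4$ they are among the Einstein Lie groups classified by G.~Calvaruso and A.~Zaeim [CZ]. The terms $b$ of rows 1--8 could in principle be extracted from that list.

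\section{Lagrangian subalgebras}

Let $\g=\so(\hat V)$, so that $\h$ is the stabilizer of $e$, and put $T_x=M_{ex}$ for $x\in V$. All brackets below follow from $[X,M_{xy}]=M_{Xx,y}+M_{x,Xy}$. A subspace used as an index denotes a linear span. Thus
\begin{equation}\label{sym}
\g=\h\oplus T_V,\qquad [X,T_x]=T_{Xx}\quad(X\in\h),\qquad [T_x,T_y]=\eps M_{xy},\qquad T_xe=\eps x .
\end{equation}
Cocycle means real 2-cocycle, and $d\xi(X,Y)=\xi([X,Y])$. We recall that the solutions of $\YB c=0$ on a Lie algebra correspond to its subalgebras $\f$ with a nondegenerate cocycle $\omega$ ([BD], [Sto]). Here $\f$ is the image of $c$, and $\omega(c\xi,X)=\xi(X)$. We say that $c$ is the inverse of $\omega$.

\begin{defi}
An admissible pair $(\s,\omega)$ consists of a subalgebra $\s$ of $\g$ with $\s+\h=\g$, and a cocycle $\omega$ on $\s$ which is nondegenerate on $\f:=\s\cap\h$.
\end{defi}

The first condition means that $\s e=V$. The next statement adapts A.~Stolin's description of the Lagrangian subalgebras of $\g\ltimes\g^*$ ([Sto], [KS]). The relation between $b_u$ and a decomposition of $\g$ is well known, cf.\ [MR], [Z].

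\begin{prop}
The solutions $r=a+b+c$ of (\ref{YB}) are in bijection with the admissible pairs, as follows.

(i) $c$ is the inverse of $\omega|_\f$.

(ii) If $b=\sum P_{z^i}\wedge b(z_i)$, with $b:V\to\h$ linear, the $\omega$-orthogonal of $\f$ is $\{T_x+b(x)\}$.

(iii) Viewed as a form on $V$, $a$ is given by $a(x,y)=\omega(T_x+b(x),T_y+b(y))$.

The bijection commutes with $O(V)$. The translations fix $\s$, and add to $\omega$ all the forms $d\xi$ with $\xi\in\s^*$, $\xi(\f)=0$.
\end{prop}

\begin{proof}
Give $\g\ltimes\g^*$ its canonical invariant scalar product. A Lagrangian subspace is a subalgebra if and only if the 3-form
$$\Phi(X+\xi,Y+\eta,Z+\zeta)=\zeta([X,Y])+\xi([Y,Z])+\eta([Z,X])$$
vanishes on it. Identify $P_x$ with the linear form which is zero on $\h$ and takes $T_y$ to $\ps xy$. Then $\e=\h\oplus P_V$ is a Lagrangian subalgebra. The sum of $T_V$ and its annihilator is a Lagrangian complement, which we identify with $\e^*$.

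By (\ref{sym}), $\Phi$ vanishes on $\e\times\e^*\times\e^*$ and equals $\eps\Omega$ on $\e^*$. So $\e^*$ is stable under $\e$, and $\Phi$ restricts to $\YB r+\eps\Omega$ on the graph $L_r=\{\xi+r\xi\}$. The solutions of (\ref{YB}) thus correspond to the Manin triples $(\g\ltimes\g^*,\e,L)$.

A Lagrangian subspace with projection $\s\subset\g$ has the form
$$L=\{X+\xi\mid X\in\s,\ \xi|_\s=\omega(X,\cdot)\},$$
with $\omega$ alternating. The form $\Phi$ vanishes on $L$ exactly when $\s$ is a subalgebra and $\omega$ a cocycle. The space $L\cap\e\cap\g^*$ is the annihilator of $\s+\h$. If it is zero, the $P_x$ restrict to all the linear forms on $\s$ which vanish on $\f$. Then $X\in\f$ lifts to $L\cap\e$ if and only if $\omega(X,\f)=0$. Hence $L\cap\e=0$ means that the pair is admissible.

Formulas (i)--(iii) express that $\xi+r\xi\in L$, first for $\xi\in\h^*$, then for $\xi=T_x$. Finally $\exp\ad P_x$ adds $dP_x$ to $\omega$.
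\end{proof}

Let $Z\in\g$, and let $H$ be the hyperbolic part of its real Jordan decomposition. The eigenvalues of $\ad H$ are called the {\bf weights} for $Z$. They are the real parts of the eigenvalues of $\ad Z$.

\begin{lem}
Every subspace stable under $\ad Z$ is graded by the weights. Every cocycle on a subalgebra containing $Z$ can be written $\omega_0+d\xi$, where the cocycle $\omega_0$ pairs only opposite weights, and $\xi$ vanishes in weight zero.
\end{lem}

\begin{proof}
The projections on the weight spaces are polynomials in $\ad Z$. The cochain complex of the subalgebra is therefore graded. On it, the action of $Z$ is homotopic to zero, and it is invertible in each nonzero weight. So the components of nonzero weight are acyclic.
\end{proof}

\begin{lem}
Let $\omega$ be a nondegenerate cocycle on a real Lie algebra $\f$.

(i) If $\f$ is reductive, it is abelian.

(ii) If $\f$ is unimodular and $\omega=d\xi$, then $\f=0$.

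(iii) Let $\mathfrak i$ be an ideal with a Euclidean structure for which $\f$ acts by skew maps. If $\omega$ agrees with some $d\xi$ on $\mathfrak i\times\f$, then $\mathfrak i=0$.
\end{lem}

\begin{proof}
(i) By the cocycle identity, the centre is orthogonal to $[\f,\f]$. On $[\f,\f]$ one has $\omega=d\xi$. If $\xi$ corresponds to $X_0$ under the Killing form, the centralizer of $X_0$ in $[\f,\f]$ lies in the radical of $\omega$. Hence $[\f,\f]=0$.

(ii) Define $X_0$ by $\omega(X_0,\cdot)=\xi$. Then $\omega([X_0,X],Y)+\omega(X,[X_0,Y])=\omega(X,Y)$, so $\operatorname{tr}\ad X_0=\frac12\dim\f$.

(iii) Let $Y\in\mathfrak i$ represent $\xi|_{\mathfrak i}$. Skewness gives $\xi([Y,\f])=0$, so $Y=0$. Then $\xi(\mathfrak i)=0$, and $\mathfrak i$ lies in the radical of $\omega$.
\end{proof}

\begin{lem}
If $\s e=V$, then $\s$ stabilizes no nondegenerate subspace of $\hat V$ other than $0$ and $\hat V$.
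\end{lem}

\begin{proof}
Let $\hat V=U\oplus U^\perp$ be a stable decomposition, and write $e=e'+e''$ accordingly. For $X\in\s$ one has $\ps{Xe}{e'}=\ps{Xe'}{e'}=0$. So $e'\in V^\perp=\R e$, and likewise $e''\in\R e$. One of the two summands therefore contains $e$, hence $\R e+\s e=\hat V$.
\end{proof}

\begin{theo}
If $(\s,\omega)$ is admissible, $\s$ stabilizes a null line or a totally null plane.
\end{theo}

\begin{proof}
If $U$ is a proper nonzero stable subspace, $U\cap U^\perp$ is nonzero by Lemma 3. It is stable and totally null, hence of dimension at most two. It remains to show that $\hat V$ is not irreducible.

Suppose that it is. Then $\s$ is reductive and its centre acts semisimply. By Schur's lemma the centre generates a field. As it contains no nonzero real scalar, it has dimension at most one. Thus $H^2(\s,\R)=0$, and $\omega$ is exact. The algebra $\s$ is unimodular, and $\f$ acts with trace zero on $\s/\f\simeq V$. So $\f$ is unimodular, and $\f=0$ by Lemma 2 (ii).

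Let $X_1,\dots,X_n$ be a basis of $\s$, and put $\Delta(y)=\det(X_1y,\dots,X_ny,y)$. This polynomial has degree $n+1$. It is $\s$-invariant, because $\s$ is unimodular, and $\Delta(e)\neq0$. The function $\Delta(y)^2/\ps yy^{n+1}$ is invariant under $\s$ and the dilations, so it is constant near $e$. Hence $\Delta(y)^2$ is a nonzero multiple of $\ps yy^{n+1}$. In particular, no nonzero element of $\s_\C$ kills a non-null vector of $\hat V_\C$.

Since $\dim\s\geq4$, a Cartan subalgebra of $\s_\C$ has dimension at least two. It contains an element $H\ne0$ on which some weight of $\hat V_\C$ vanishes. As $H$ is skew and semisimple, its kernel is nondegenerate. This kernel is nonzero, so it contains a non-null vector, a contradiction.
\end{proof}

\section{Manin triples for the Poincar\'e algebra: descent}

Let $(\s,\omega)$ be admissible, and suppose that $\s$ stabilizes a null line $\R\ell$. If $\ell$ were in $V$, we would have $\ps{\s e}{\ell}=\ps e{\s\ell}=0$, which is impossible. So we may take $\ell=e+u$, with $u\in V$ and $\ps uu=\eps$. Let $W$ be the orthogonal of $u$ in $V$, and set
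$$D=\eps T_u,\qquad N_w=M_{\ell w}=T_w+M_{uw}\quad(w\in W).$$
The stabilizer of $\R\ell$ is the parabolic subalgebra
$$\p=\R D\oplus\so(W)\oplus N_W .$$
Its nilradical $N_W$ is abelian. The element $D$ commutes with $\so(W)$, and $[D,N_w]=N_w$. One has $\p\cap\h=\so(W)$. Hence $\f\subset\so(W)$ and $\s+\so(W)=\p$.

\begin{defi}
The elements $Z=D+A$ of $\s$ with $A\in\so(W)$ form a nonempty affine space over $\f$. The rapidity $\lambda\geq0$ of such an element is the largest real part of an eigenvalue of $A$.
\end{defi}

If $\lambda=0$, the hyperbolic part of $Z$ is $D$. Then $N_W$ has weight $1$, and $\R D\oplus\so(W)$ has weight $0$. If $\lambda>0$, then $\eps=1$, and $A\in\lambda K+\so(E)$ for a suitable frame $u,p,q$. The hyperbolic part of $Z$ is then $D+\lambda K$, and the weights of $\p$ are:
\begin{equation}\label{wts}
\begin{array}{ccc|ccc}
M_{qE}&\R D\oplus\R K\oplus\so(E)&M_{pE}&N_q&N_E&N_p\\ \hline
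-\lambda&0&\lambda&1-\lambda&1&1+\lambda
\end{array}
\end{equation}
Since $\s+\so(W)=\p$, Lemma 1 gives in both cases:
\begin{equation}\label{lift}
\text{for $N_w$ homogeneous, $\s$ contains some $N_w+X$, with $X\in\so(W)$ of the same weight.}
\end{equation}

\begin{theo}
If $\s$ has a rapidity different from $\frac12,1,2$, then $r$ is equivalent to an element (I). Every element (I) is a solution.
\end{theo}

\begin{proof}
For such a rapidity, no weight of $N_W$ is a weight of $\so(W)$. By (\ref{lift}),
$$\s=\f\oplus\R Z\oplus N_W .$$
Moreover no weight of $N_W$ is opposite to a weight of $\p$. So Lemma 1 gives $\omega=\omega_0+d\xi$ with $\omega_0(N_W,\s)=0$. Write $\xi=\xi'+\xi''$, where $\xi'$ vanishes on $N_W$ and $\xi''$ on $\f\oplus\R Z$. A translation removes $d\xi''$. As $N_W$ is an ideal, it then lies in the radical of $\omega$.

Add to $Z=D+A$ an element of $\f$ so that $\omega(Z,\f)=0$. Then $Z$ too is in the radical, and Proposition 1 gives $r=b_u+P_u\wedge A+c$. The element $c$ is the inverse of a cocycle, so $\YB c=0$. The cocycle identity for $Z$ and two elements of $\f$ says that $A$ preserves $\omega|_\f$, that is, $A\cdot c=0$.

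Conversely, let $c$ and $A$ be as in (I), and let $\f$ be the image of $c$. Then $A$ normalizes $\f$ and preserves the cocycle inverse to $c$. So $\f\oplus\R(D+A)\oplus N_W$ is a subalgebra, and the extension of this cocycle by zero is a cocycle. The pair is admissible and corresponds to (I).
\end{proof}

We now describe the predecessors.

\begin{prop}
Up to $O(W)$, the solutions of $\YB c=0$ on $\so(W)$ are the following, where (b) and (c) occur only for $\eps=1$:

(a) the elements of $\Lambda^2\mathfrak j$, for a Cartan subalgebra $\mathfrak j$ of $\so(W)$;

(b) the $\tf$-invariant elements of $\Lambda^2(\tf\oplus M_{pE})$, for an abelian subalgebra $\tf$ of $\so(E)$;

(c) the inverses of the cocycles $\omega_0+d\xi$ on $\f_0\oplus M_{pF}$. Here $\f_0$ is a subalgebra of $\R K\oplus\so(E)$ preserving $F\subset E$, the form $\xi\in(M_{pF})^*$ satisfies $\f_0\cdot\xi=(M_{pF})^*$, and $\omega_0$ is a cocycle on $\f_0$ which is nondegenerate on the stabilizer of $\xi$.
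\end{prop}

\begin{proof}
Let $c$ be the inverse of $\omega$ on $\f$. If $\f$ stabilizes no null line of $W$, all its stable subspaces are nondegenerate. Then $W$ is a semisimple module, and Lemma 2 (i) gives (a). Otherwise we may assume that $\f\subset\R K\oplus\so(E)\oplus M_{pE}$.

Suppose that some element of $\f$ has a nonzero component on $K$. After conjugation by $\exp M_{pE}$, the algebra $\f$ contains an element $K+A$ with $A\in\so(E)$. Lemma 1 gives $\f=\f_0\oplus M_{pF}$ and $\omega=\omega_0+d\xi$. The ideal $M_{pF}$ is isotropic, and its orthogonal is the sum of $M_{pF}$ and the stabilizer of $\xi$ in $\f_0$. So nondegeneracy is equivalent to the conditions of (c).

Suppose now that $\f\subset\so(E)\oplus M_{pE}$. Then $\f$ is unimodular. A unimodular Lie algebra with a nondegenerate cocycle is solvable [LM], so the projection $\tf$ of $\f$ in $\so(E)$ is abelian. Choose $X\in\f$ whose projection has kernel $E^\tf$. After conjugation by $\exp M_{pE}$, it lies in $\tf\oplus M_{pE^\tf}$. Decomposing under $\ad X$, we get $\f=\f_0\oplus M_{pF}$, with $\f_0\subset\tf\oplus M_{pE^\tf}$ and $F\perp E^\tf$. The algebra $\f_0$ is abelian, and $H^1(\f_0,F)=H^1(\f_0,F^*)=0$.

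By the cocycle identity, $\omega$ is $\tf$-invariant on $M_{pF}$, and it agrees with some $d\xi$ on $\f_0\times M_{pF}$. Lemma 2 (iii), applied to the radical of $\omega|_{M_{pF}}$, shows that the ideal $M_{pF}$ is nondegenerate. Its orthogonal is a complementary subalgebra, hence is conjugate to $\f_0$ under $\exp M_{pF}$. After this conjugation $c$ is $\tf$-invariant.

Conversely, an element (b) is a sum $c_0+c_1$, with $c_0\in\Lambda^2(\tf\oplus M_{pE^\tf})$ and $c_1\in(\Lambda^2M_{pE})^\tf$. Both terms have abelian images, and the image of $c_0$ kills $c_1$. So $\YB c=0$.
\end{proof}

We shall use several times that a solvable subalgebra of a compact Lie algebra is abelian.

\begin{cor}
For $\eps=-1$, the solutions of (\ref{YB}) are, up to equivalence, the elements of $b_u+\Lambda^2(\R P_u\oplus\mathfrak j)$, where $\mathfrak j$ is a Cartan subalgebra of $\so(W)=\so(n-1)$.
\end{cor}

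\begin{proof}
There is no totally null plane in $\hat V$, and all rapidities are zero. So Theorems 1 and 2 apply. The image of $c$ is abelian and normalized by $A$. Hence it commutes with $A$, and both lie in a Cartan subalgebra.
\end{proof}

\begin{lem}
Suppose that all the rapidities of $\s$ belong to $\{\frac12,1,2\}$. Choose $Z$ and a frame as in (\ref{wts}). Then $\f\subset\so(E)$.
\end{lem}

\begin{proof}
The rapidity is continuous on an affine space, hence constant. As $\f$ is stable under $\ad Z$, one has $\f=M_{qF'}\oplus\mathfrak k\oplus M_{pF}$, with $F,F'\subset E$ and $\mathfrak k\subset\R K\oplus\so(E)$. The constancy of the rapidity forces $\mathfrak k\subset\so(E)$. For $y\in F$ and $y'\in F'$,
$$[M_{py},M_{qy'}]=-M_{yy'}-\ps y{y'}K .$$
Thus $F\perp F'$ and $M_{yy'}\in\mathfrak k$. Then $M_{yy'}y=-\ps yy y'$ belongs to $F\cap F'=0$. So one of $F$, $F'$ is zero.

The other one gives an ideal of $\f$ on which $\f$ acts by skew maps. Its weight is not opposite to any weight of $\f$. This ideal is zero by Lemma 1 and Lemma 2 (iii).
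\end{proof}

\section{Classification of the non-triangular solutions}

In this section $\eps=1$. A totally null plane $\Pi$ of $\hat V$ is not contained in $V$. So it is spanned by $\ell=e+u$ and $p$, for some frame $u,p,q$. We keep the notation $D$, $N_w$, and set
$$R=M_{pu}+\tfrac12N_p,\qquad\text{so that}\quad [D,R]=-R,\quad [K,R]=R .$$
The stabilizer $\q$ of $\Pi$ is graded by $D+K$:
$$\q_0=\gl(\Pi)\oplus\so(E),\qquad \q_1=N_E\oplus M_{pE},\qquad \q_2=\R N_p .$$
Here $\gl(\Pi)$ is spanned by $D,K,N_q,R$, which act on $\Pi$ as the matrix units
$$D:\ell\mapsto\ell,\qquad K:p\mapsto p,\qquad N_q:p\mapsto\ell,\qquad R:\ell\mapsto p .$$
One has
$$\q\cap\h=\R K\oplus\so(E)\oplus\uf,\qquad \uf:=M_{pE}\oplus\R M_{pu}.$$
The ideal $\uf$ is abelian, and $\q\cap\h$ maps $\Pi$ into $\R p$.

In the next two lemmas $(\s,\omega)$ is admissible, $\s\subset\q$, and $\bar\s$ is the image of $\s$ in $\gl(\Pi)$.

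\begin{lem}
The algebra $\bar\s$ does not contain $\slf(\Pi)$.
\end{lem}

\begin{proof}
Suppose that it does. We first show that
\begin{equation}\label{Jac}
\slf(\Pi)\oplus\q_1\oplus\q_2\subset\s .
\end{equation}
By Levi's theorem, some subalgebra $\af$ of $\s$ maps isomorphically onto $\slf(\Pi)$. It acts trivially on the Euclidean space $\Pi^\perp/\Pi$. So $\Pi^\perp=\Pi\oplus E'$, where $E'=\hat V^\af$ is Euclidean. The isotypic components of $\q$ under $\af$ are $\af$, $M_{\Pi E'}$ and $\q^\af$. Hence $\s=\af\oplus M_{\Pi F}\oplus\s^\af$ for some $F\subset E'$.

The algebra $\s^\af$ preserves $E'$ and $F$. The orthogonal of $F$ in $E'$ is therefore stable under $\s$, and Lemma 3 gives $F=E'$. Since $E'\neq0$, the space $M_{\Pi E'}$ generates $\q_1\oplus\q_2$. This proves (\ref{Jac}). In particular $\uf\subset\f$.

If $\bar\s=\slf(\Pi)$, then $\f\subset\so(E)\oplus\uf$. For the element $K-D$ of $\s$, the ideal $M_{pE}$ of $\f$ has weight $1$, and the elements of $\f$ involve only weights $\geq0$. Lemma 1 and Lemma 2 (iii) give $E=0$, which is false.

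If $\bar\s=\gl(\Pi)$, then $\s$ contains an element $D+2K+A$ with $A\in\so(E)$. For it, $\uf$ involves only weights $>0$, and $\f$ only weights $\geq0$. So $\omega$ agrees with some $d\xi$ on $\uf\times\f$. The subalgebra $\f'=\f\cap(\so(E)\oplus\uf)$ has codimension at most one in $\f$, and it commutes with $M_{pu}$. Choose $y\in E\setminus\{0\}$ such that $x\mapsto\xi(M_{px})$ is a multiple of $\ps y\cdot$. Then $\xi([M_{py},\f'])=0$. Thus the plane spanned by $M_{pu}$ and $M_{py}$ is orthogonal to $\f'$, and $\omega|_\f$ is degenerate. This is again a contradiction.
\end{proof}

\begin{lem}
Suppose that $\s$ stabilizes no line of $\Pi$. After conjugation by $O(V)$, one has $\f\subset\so(E)$ and
\begin{equation}\label{one}
\s=\f\oplus\R Z\oplus\R Y\oplus\{N_x+M_{p,\psi x}\mid x\in E\}\oplus\R N_p,
\end{equation}
where $Z=D+K+A$ and $Y=N_q+\mu K+\nu R+C$, with $A,C\in\so(E)$ and $\psi\in\operatorname{End}E$.
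\end{lem}

\begin{proof}
Since $\s+(\q\cap\h)=\q$, the irreducible algebra $\bar\s$ has dimension at least two. By Lemma 5 it is a field isomorphic to $\C$. So an element of $\bar\s$ which maps $\Pi$ into $\R p$ is zero. This shows that $\f=\s\cap(\so(E)\oplus M_{pE})$.

It also shows that an element $Z$ of $\s\cap(D+\q\cap\h)$ is the identity on $\Pi$. So $Z=D+K+A+M_{py}$, with $A\in\so(E)$ and $y\in E$. As $1+A$ is invertible, a conjugation by $\exp M_{pE}$ makes $y=0$.

Now $\s$ and $\f$ are graded by $D+K$. Lemma 1 and Lemma 2 (iii) give $\s\cap M_{pE}=0$, so $\f\subset\so(E)$. Therefore
$$\dim(\s\cap\q_0)=\dim\f+2,\qquad \dim(\s\cap\q_1)\leq n-3,\qquad\dim(\s\cap\q_2)\leq1 .$$
These are equalities, because $\dim\s=\dim\f+n$. Finally, some element of $\s\cap\q_0$ has a nonzero component on $N_q$, since $\R p$ is not stable.
\end{proof}

\begin{theo}
Up to equivalence, the solutions of (\ref{YB}) are the elements (I)--(IV) of the Introduction.
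\end{theo}

\begin{proof}
By Theorems 1 and 2, it remains to consider the situations of Lemmas 4 and 6. In both, $\f\subset\so(E)$, and $\s$ contains an element $Z=D+\lambda K+A$ with $A\in\so(E)$ and $\lambda\in\{\frac12,1,2\}$. In the situation of Lemma 4, (\ref{wts}) and (\ref{lift}) give
\begin{align}
\s&=\f\oplus\R Z\oplus\R(N_q+M_{pv})\oplus N_E\oplus\R N_p&&\text{if }\lambda=\tfrac12,\label{half}\\
\s&=\f\oplus\R Z\oplus N_W&&\text{if }\lambda=2,\label{two}
\end{align}
with $v\in E$. For $\lambda=1$ they give (\ref{one}) with $\nu=0$.

The algebra $\f$ is abelian by Lemma 2 (i), and $A$ normalizes it. So $\tf=\f+\R A$ is abelian. In (\ref{one}), the brackets $[C,\tf]$ lie in $\s\cap\so(E)=\f$. So $\tf+\R C$ is solvable, hence abelian.

Thus, in the three cases, the weight zero part $\s_0$ of $\s$ is abelian. The other weight spaces span an ideal. Consequently every alternating form on $\s_0$, extended by zero, is a cocycle.

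Since $\f$ has weight zero, Lemma 1 and a translation allow us to assume that $\omega$ pairs only opposite weights. Adding elements of $\f$ to $Z$ and $Y$, we may also assume that they are orthogonal to $\f$. Then the orthogonal of $\f$ is the sum of the other terms in (\ref{one}), (\ref{half}) or (\ref{two}). We now express that $\s$ is a subalgebra and $\omega$ a cocycle, and apply Proposition 1.

\smallskip
1) $\lambda=\frac12$. For $X\in\tf$ one has $[X,N_q+M_{pv}]=M_{p,Xv}$. The brackets of elements of positive weight lie in $\R N_p$. So $\s$ is a subalgebra if and only if $\tf v=0$. All weights are $\geq0$, so $\omega$ is a form on $\s_0$. We obtain (II).

\smallskip
2) $\lambda=2$. Here $\s$ is a subalgebra, and $N_q$, $N_E$, $N_p$ have weights $-1$, $1$, $3$. So $\omega$ is the sum of a form on $\s_0$ and of a form $\theta$ pairing $N_q$ with $N_E$. Write $\theta(N_q,N_x)=\ps vx$. Since $N_W$ is an abelian ideal, $\theta$ is a cocycle if and only if it is $\s_0$-invariant, that is, $\tf v=0$. We obtain (III).

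\smallskip
3) $\lambda=1$. The space (\ref{one}) is a subalgebra if and only if its part of weight one is stable under $\s_0$. Stability under $\f$ and $Z$ means that $\psi$ commutes with $\tf$. Moreover
$$[Y,N_x+M_{p,\psi x}]=N_{(C+\psi)x}+M_{p,(\nu+\mu\psi+C\psi)x},$$
so stability under $Y$ is equation (\ref{Ric}). Again $\omega$ is a form on $\s_0$. We put $\alpha=\omega(Z,Y)$. Since
$$Y-\tfrac\nu2N_p=T_q+M_{uq}+\mu K+\nu M_{pu}+C,$$
we obtain (IV).

\smallskip
Conversely, take data as in (II), (III) or (IV). Let $\f$ be the image of $c$, define $\s$ by (\ref{half}), (\ref{two}) or (\ref{one}), and define $\omega$ by the formulas of Proposition 1. The conditions found in 1)--3) are sufficient as well as necessary, so the pair is admissible.
\end{proof}

\begin{rem}\rm
Equation (\ref{Ric}) is solved by linear algebra. By 3), its solutions are the graphs which are stable under $\ad Y$ in $\q_1\simeq\Pi\otimes E$. For $n$ odd one may take $C=0$, $\mu=0$, $\nu=-1$, and for $\psi$ any complex structure on $E$. Then $\s$ stabilizes no null line, so null planes are needed in Theorem 1.
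\end{rem}

\section{Dimension four and Lorentzian Lie groups}

\subsection{The Poincar\'e algebra of Minkowski space}

\begin{theo}
For $n=4$, every non-triangular solution is equivalent to exactly one element of the table of the Introduction.
\end{theo}

\begin{proof}
Here $\dim E=1$, so $\tf=0$ and $C=0$. We may replace $(p,q)$ by $(sp,s^{-1}q)$ for any $s\neq0$, and $v$ by $-v$.

Consider first (I). If $c=0$, the $O(W)$-orbits of $A$ give rows 1--4. If $c\neq0$, its image is a subalgebra of dimension two. So $\eps=1$, and we may take $c=K\wedge M_{pv}$. Then $A\cdot c=0$ means $A\in\R M_{pv}$, which gives row 9. The families (II) and (III) give rows 7 and 6, or row 4 when their vector parameter is zero.

In (IV), $\psi$ is a scalar, and the part of weight one of $\s$ is spanned by $M_{\ell+\psi p,v}$. Apply the element $\exp(-\psi M_{pu})=\exp(-\psi R)\exp(\frac\psi2N_p)$ of $O(V)$. The second factor normalizes $\s$. The first one preserves the grading and takes $\ell+\psi p$ to $\ell$. So we may assume that $\psi=0$, and then $\nu=0$ by (\ref{Ric}). Rescaling $p$ multiplies $(\mu,\alpha)$ by $s$. The pairs $(0,0)$, $(0,1)$ and $(1,\alpha)$ give rows 4, 5 and 8.

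It remains to separate the entries. By Proposition 1, an equivalence carries $\s$ and the class of $\omega$ in $H^2(\s,\R)$ to the corresponding objects, by an element of $O(V)$.

Row 9 is the only one with $\dim\s=6$. In rows 1--6, $\s$ has the abelian ideal $N_W$ of codimension one. In row 7, $[\s,\s]$ is not abelian. In row 8, $[\s,\s]=\R N_v\oplus\R N_p$ is abelian. There $Z$ and $Y$ act on it with eigenvalues $(1,2)$ and $(0,1)$, so $\s$ has no abelian ideal of codimension one.

In rows 1--6 one has $b=b_u+P_u\wedge A$, and $b$ is determined by $\s$. One recovers $u$ and $A$ from $\sum_ib(z_i)z^i=3u$ and $b(u)=\eps A$. This separates these entries, except that rows 5 and 6 have the same $b$ as two entries of row 4. But in row 4 one has $\omega=0$. In rows 5 and 6, $\omega$ is nonzero on a commuting pair, hence is not exact.

In rows 8 and 9, the normalizer of $\s$ acts trivially on $\s/[\s,\s]$. In row 8 it preserves the two eigenlines $\R N_v$ and $\R N_p$ of $\s$ in $[\s,\s]$, because $N_p^2=0\neq N_v^2$. So it fixes their characters, which are independent. In row 9, $\s$ is a Borel subalgebra of $\so(2,3)$, and it stabilizes a unique null flag $\R\ell\subset\Pi$. The normalizer fixes the characters of $\R\ell$ and $\Pi/\R\ell$.

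In both rows $\omega$ is cohomologous to the pull-back of a form on $\s/[\s,\s]$, so the normalizer fixes its class. This class determines the value of $\omega$ on commuting pairs. These values include $\omega(Z,Y)=\alpha$ in row 8, and $\omega(K,D)=\alpha$ in row 9. Hence $\alpha$ is an invariant.
\end{proof}

\subsection{Left-invariant Lorentz metrics of constant curvature}

\begin{cor}
Let $n\geq4$. The Lorentzian Lie algebras of dimension $n$ with constant sectional curvature $-\eps$ are, up to isometric isomorphism, the space $V$ with the brackets
$$[x,y]=b(x)y-b(y)x,$$
where $b$ is an element (I), (II) or (IV) with $c=0$ and $\alpha=0$. All of them are solvable, and none is unimodular.
\end{cor}

\begin{proof}
The Levi-Civita connection of a Lie bracket on $V$ is the unique linear map $b:V\to\h$ with $[x,y]=b(x)y-b(y)x$. The curvature is constant and equal to $-\eps$ if and only if
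$$[b(x),b(y)]-b\big(b(x)y-b(y)x\big)=-\eps M_{xy}.$$
By (\ref{sym}), this says that $\s=\{T_x+b(x)\}$ is a subalgebra of $\g$. Conversely, for such a subalgebra, the bracket of the statement is that of $\s$ transported to $V$.

So we are classifying the admissible pairs $(\s,0)$ with $\f=0$. Translations do not change $\s$, and Theorem 3 gives the list. In each case the weight zero part of $\s$ is abelian, or $N_W$ is an abelian ideal of codimension one. In the first situation, that of (II) and (IV), the other weights are positive. So $\s$ is solvable. Finally the weights give $\operatorname{tr}\ad_\s Z=n-1$.
\end{proof}

\section*{References}

\noindent[Ba] BARNET F., {\em On Lie groups that admit left-invariant Lorentz metrics of constant sectional curvature}, Illinois J. Math. 33 (1989), 631--642.

\smallskip\noindent[BD] BELAVIN A., DRINFELD V., {\em Triangle equations and simple Lie algebras}, Soviet Sci. Rev. Sect. C 4 (1984), 93--165.

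\smallskip\noindent[BP] BOROWIEC A., PACHO\L{} A., {\em $\kappa$-Deformations and extended $\kappa$-Minkowski spacetimes}, SIGMA 10 (2014), 107.

\smallskip\noindent[CZ] CALVARUSO G., ZAEIM A., {\em Four-dimensional Lorentzian Lie groups}, Differential Geom. Appl. 31 (2013), 496--509.

\smallskip\noindent[D] DELORME P., {\em Classification des triples de Manin pour les alg\`ebres de Lie r\'eductives complexes}, J. Algebra 246 (2001), 97--174.

\smallskip\noindent[KS] KAROLINSKY E., STOLIN A., {\em Classical dynamical r-matrices, Poisson homogeneous spaces, and Lagrangian subalgebras}, arXiv:math/0110319.

\smallskip\noindent[LM] LICHNEROWICZ A., MEDINA A., {\em On Lie groups with left-invariant symplectic or K\"ahlerian structures}, Lett. Math. Phys. 16 (1988), 225--235.

\smallskip\noindent[LRNT] LUKIERSKI J., RUEGG H., NOWICKI A., TOLSTOY V., {\em $q$-deformation of Poincar\'e algebra}, Phys. Lett. B 264 (1991), 331--338.

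\smallskip\noindent[MR] MAJID S., RUEGG H., {\em Bicrossproduct structure of $\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B 334 (1994), 348--354.

\smallskip\noindent[N] NOMIZU K., {\em Left-invariant Lorentz metrics on Lie groups}, Osaka J. Math. 16 (1979), 143--150.

\smallskip\noindent[Sta] STACHURA P., {\em Poisson--Lie structures on Poincar\'e and Euclidean groups in three dimensions}, J. Phys. A 31 (1998), 4555--4564.

\smallskip\noindent[Sto] STOLIN A., {\em On rational solutions of Yang--Baxter equation for $\slf(n)$}, Math. Scand. 69 (1991), 57--80.

\smallskip\noindent[Z] ZAKRZEWSKI S., {\em Poisson structures on the Poincar\'e group}, Comm. Math. Phys. 185 (1997), 285--311.

\end{document}
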